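\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\tO}{\tilde O}
\newcommand{\out}{\mathrm{out}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\Up}{\mathsf{Up}}
\newcommand{\Down}{\mathsf{Down}}
\newcommand{\cL}{\mathcal L}

\title{Fully Dynamic Gomory-Hu Trees Below the $n^{1.5}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much work does it take to repair the mincuts of all vertex pairs after an edge changes? Recent sensitivity oracles show that $O(n)$ words describe the effect of any \emph{one} change. For an unbounded sequence of changes in a simple graph, the fastest known algorithm, by Kenneth-Mordoch and Krauthgamer [STOC'26], spends $n^{1.5+o(1)}$ time per update recomputing a Gomory-Hu tree on a sparsifier. A smaller sparsifier cannot help, since any representation that withstands two updates takes $\Omega(n^{1.5})$ bits. Bhanja, Parter and Petruschka asked whether this bottleneck can be broken. We show that it can.
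\begin{itemize}
\item A Gomory-Hu tree of a simple graph can be maintained under edge insertions and deletions in $n^{1.49+o(1)}$ worst-case time per update. The algorithm is Las Vegas and works against an adaptive adversary.
\item This follows from a deterministic reduction, which turns update time $n^{1.5-\gamma}$ for one fixed pair into update time $n^{1.5-\gamma/5+o(1)}$ for all pairs, together with a fixed-pair structure having $\gamma=1/20$.
\end{itemize}
The fixed-pair structure arranges most of the residual graph into a few chains of small blocks. A rerouting lemma shows that, once a sparse flow is stored for each chain, any $k$ updates can be accommodated using only $O(k)$ blocks per chain.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected unweighted graph with $n$ vertices. A \emph{$u,v$-mincut} is a cut separating $u$ from $v$ that is crossed by as few edges as possible. A Gomory-Hu tree \cite{GH61} records one such cut for every pair in $O(n)$ space.

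A recent line of work shows that the effect of one edge change on these cuts is just as compressible. After the results of \cite{PQ80,BGK22,BP22}, Bhanja, Parter and Petruschka \cite{BPP26a} gave an $O(n)$ space oracle for single-source mincuts under an edge failure. Linear-space oracles for all pairs followed, first for an insertion \cite{BKP26} and then for a failure \cite{BPP26b}. These oracles describe the graph after one change, but cannot move on to the next one. That leaves the following question.
\begin{center}
\emph{How fast can all-pairs mincuts be maintained when the edges keep changing?}
\end{center}

For simple graphs, Kenneth-Mordoch and Krauthgamer \cite{KK26} maintain a Gomory-Hu tree deterministically in $n^{1.5+o(1)}$ worst-case time per update. They keep a friendly cut sparsifier \cite{AKT22} with $n^{1.5+o(1)}$ edges and run a static algorithm after each update. Such sparsifiers can require $\Omega(n^{1.5})$ edges, and \cite{BPP26a} asked whether this bottleneck can be broken.

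The bottleneck is not specific to friendly cuts. A maximum flow in a simple graph may need $\Omega(n^{1.5})$ edges \cite{KL98}. Moreover, every data structure that reports one mincut value after two updates needs $\Omega(n^{1.5})$ bits (Appendix~\ref{sec:lower}). A faster algorithm must therefore find the new tree while reading a polynomially small fraction of its own memory.

\medskip\noindent\textbf{Breaking the Barrier.} Our main result is such an algorithm.

\begin{theorem}\label{thm:main}
There is a Las Vegas algorithm that, after $n^{2.04+o(1)}$ preprocessing time, maintains a Gomory-Hu tree of a simple $n$-vertex graph under edge insertions and deletions in $n^{1.49+o(1)}$ worst-case time per update.
\end{theorem}

The whole tree is output after every update, and it is always correct. The time bound holds for each update with high probability, even against an adversary who sees all past random choices.

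\medskip\noindent\textbf{From One Pair to All Pairs.}
The proof has two parts. A \emph{two-terminal instance} is a dynamic graph with at most $n$ vertices and $O(n^2)$ edges, with two designated vertices $s,t$, such that all parallel edges are incident to $s$ or $t$, and the $s,t$-mincut value never exceeds $3n$. A \emph{fixed-pair structure} preprocesses such an instance in $n^{2+o(1)}$ time, and after each update outputs an $s,t$-mincut, both as a vertex set and as a list of edges.

\begin{theorem}\label{thm:reduction}
Let $0<\gamma\le 1/3$. A fixed-pair structure with worst-case update time $n^{1.5-\gamma+o(1)}$ yields an algorithm that maintains a Gomory-Hu tree of a simple graph in $n^{1.5-\gamma/5+o(1)}$ worst-case time per update, after $n^{2+4\gamma/5+o(1)}$ preprocessing time. The reduction is deterministic.
\end{theorem}

\begin{theorem}\label{thm:pair}
There is a Las Vegas fixed-pair structure with worst-case update time $n^{1.45+o(1)}$.
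\end{theorem}

Theorem~\ref{thm:main} is the case $\gamma=1/20$.

\medskip\noindent\textbf{Related Works.}
The closest result is \cite{KK26}, whose star transform we use in the last step of the reduction. Our treatment of small cuts follows \cite{KT19,AKT22}. The idea that only few large cuts of a simple graph need real work comes from the static algorithm of \cite{AKT21}.

Repairing a maximum flow with $O(1)$ augmenting paths per update is folklore \cite{GK18}. Such paths can be found faster by sparsifying the residual graph, as was done in static and incremental settings in \cite{KL98,GHRS25,Li26}. Chain covers are a standard tool for reachability and shortcuts \cite{Jag90,KP22}; ours must also withstand the saturation and deletion of arcs. Our certificates are truncated versions of lexicographically optimal flows \cite{Meg74}. The monotonicity behind the rerouting lemma is the classical one of parametric submodular minimization \cite{Top78,GGT89}.

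\medskip\noindent\textbf{Future Directions.}
We do not expect the exponent $1.49$ to be tight, and it remains open whether $n^{1+o(1)}$ is possible. Unlike \cite{KK26}, our preprocessing is randomized. Like \cite{KK26}, we need the graph to be simple. With general capacities, even partially dynamic maximum flow is conditionally hard for combinatorial algorithms \cite{SW26}.

\section{Preliminaries}\label{sec:prelim}

We assume that $n$ is large, and $\tO(\cdot)$ hides polylogarithmic factors. For $S\subseteq V$, let $c(S)$ be the number of edges between $S$ and $V\setminus S$, and let $\lambda(u,v)$ be the $u,v$-mincut value. A \emph{Gomory-Hu tree} is a weighted tree on $V$ in which, for all $u\ne v$, every lightest edge of the $u$--$v$ path has weight $\lambda(u,v)$ and splits $V$ into the sides of a $u,v$-mincut.

A \emph{network} $N$ is a digraph with integer capacities. The capacity $\out_N(S)$ of the arcs leaving $S$ is submodular. All flows are integral, and they need not obey conservation. The \emph{supply} of a flow is the vector of outflow minus inflow at each vertex. For a vector $b$, write $b(S)=\sum_{x\in S}b(x)$ and $\|b\|=\sum_x|b(x)|$. An integer vector $b$ with $b(V)=0$ is \emph{feasible} in $N$ if it is the supply of a flow. This holds iff $b(S)\le\out_N(S)$ for all $S$ \cite{Gal57}.

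A flow $f$ in an undirected graph orients a subset of the edges. Its \emph{residual network} has an arc $(y,x)$ of capacity $2$ for each edge oriented from $x$ to $y$, and two opposite unit arcs for each other edge. Flows $p$ in the graph correspond to flows $p-f$ in the residual network.

\paragraph{Static Tools.} We use three deterministic algorithms. Here $m$ is the input size, and all capacities, costs and weights are polynomially bounded integers.
\begin{enumerate}[label=(T\arabic*)]
\item A minimum-cost flow or circulation can be found in $m^{1+o(1)}$ time \cite{BCK23}. In particular, so can an acyclic maximum flow.
\item A Gomory-Hu tree of a weighted graph can be found in $m^{1+o(1)}$ time \cite{AKL25}.
\item For a simple graph and $1\le\phi\le n$, one can partition $V$ into clusters in $n^{2+o(1)}$ time so that at most $\phi n^{1+o(1)}$ edges join different clusters, and for each cluster $X$ and each $S$, at least $\phi\min(|X\cap S|,|X\setminus S|)$ edges join $X\cap S$ to $X\setminus S$. This is the expander decomposition of \cite{LS21} with uniform demands.
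\end{enumerate}

\paragraph{Phases.} We use global rebuilding \cite{Ove83} in the following standard form.

\begin{lemma}\label{lem:rebuild}
Suppose that a structure can be built in time $P$, which is at least the size of the graph, and then supports $k$ updates in time $U$ each. Then any number of updates can be supported in worst-case time $\tO(U+P/k)$ each.
\end{lemma}

A second structure is built in the background from a lagging copy of the graph, catches up at double speed, and takes over. If a Las Vegas construction overruns its time bound, it is completed in the foreground.

The next lemma combines the flow bound of \cite{KL98} with the forests of \cite{NI92}.

\begin{lemma}\label{lem:sparse}
Let $f$ be an acyclic maximum flow in a two-terminal instance $G$, and let $k\ge1$. Then $f$ uses $O(n^{1.5})$ edges. In linear time one can add $O(kn)$ edges to them, forming a subgraph $G'$ with the following property. After the same at most $k$ updates are applied to $G$ and $G'$, every $s,t$-mincut of $G'$ is an $s,t$-mincut of $G$, and is crossed by the same edges in both graphs. (Deletions of absent edges are ignored.)
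\end{lemma}
\begin{proof}
Number the vertices in topological order, and let the \emph{length} of a flow edge be the difference of the numbers of its ends. The flow consists of $\lambda\le3n$ paths, so the total length is at most $3n^2$. Thus $O(n^{1.5})$ flow edges are longer than $\sqrt n$. At most $n^{1.5}+2\lambda$ are not, because parallel edges occur only at $s$ and $t$.

Add $2k+1$ successive maximal spanning forests of the unused edges \cite{NI92}. If an $s,t$-cut is crossed by an omitted edge, then it is crossed by every forest, so its initial value in $G'$ is at least $\lambda+2k+1$. After the updates its value exceeds $\lambda+k$, so it is not a mincut of $G'$. Hence mincuts of $G'$ have the same edges in $G$. Since $G'\subseteq G$, they are mincuts of $G$.
\end{proof}

\section{Technical Overview}

\subsection{Searching Without Reading}
Fix $s,t$ and a phase of $k\approx n^{1/4}$ updates. By Lemma~\ref{lem:sparse}, the residual network consists of a DAG $D$ with $O(n^{1.5})$ arcs and of $O(kn)$ further edges. Each update requires a few searches in the current residual network, and we cannot afford to scan $D$.

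The basic hard example has $\sqrt n$ layers of $\sqrt n$ vertices, with dense bipartite graphs between consecutive layers. A sparse set of \emph{core} arcs is enough to force a search to stall at one layer. Only the arcs near that layer, which form a \emph{block}, can let it continue. Section~\ref{sec:chains} shows that every $D$ behaves like $O(n^{0.2})$ such chains of blocks.

\subsection{Key Insight: Few Blocks Suffice}
The search could still stall at every layer. To prevent this, we store a sparse flow for each chain that certifies the value of the cheapest cut at each of its positions. Updates perturb these values. By submodularity, the perturbation is a difference of two monotone functions of the position, so it has only $O(k)$ breakpoints. We show that a block can be indispensable only next to a breakpoint. The algorithm never locates the breakpoints. Their scarcity is used only to bound the number of stalls.

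\subsection{Handling All Pairs}
Let $w=n^{0.98}$. Mincuts that are within one vertex of a cut of value at most $w$ survive in a sparsifier with about $n\sqrt w$ edges. For the other pairs, we find about $n/w$ \emph{terminal sets}, fixed for a long phase, such that a mincut between two terminal sets serves the pair. We maintain all these mincuts and add their edges to the sparsifier.

\subsection{Organization}
Sections~\ref{sec:chains} and~\ref{sec:reroute} give the chain decomposition and the rerouting lemma. Section~\ref{sec:pair} combines them to prove Theorem~\ref{thm:pair}. Section~\ref{sec:all} proves Theorem~\ref{thm:reduction} and can be read independently. Appendix~\ref{sec:lower} gives the space lower bound.

\section{The Chain Decomposition}\label{sec:chains}

Throughout this section, $D$ is a DAG on at most $n$ vertices that is the union of at most $3n$ arc-disjoint paths from $t$ to $s$, and all its parallel arcs are incident to $s$ or $t$. As in Lemma~\ref{lem:sparse}, it has $O(n^{1.5})$ arcs. Fix an integer $K=O(n^{1/4})$.

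We will choose a set $E_0$ of \emph{core} arcs. A vertex set is \emph{tame} if fewer than $K$ core arcs leave it. We write $x\Rightarrow y$ if every tame set that contains $x$ also contains $y$. This relation is transitive.

\begin{lemma}\label{lem:chains}
A Las Vegas algorithm running in $n^{1.6+o(1)}$ time with high probability computes a set $E_0$ of $\tO(n^{1.45})$ core arcs and $O(n^{0.2})$ \emph{chains}. A chain is a sequence of \emph{blocks}. A block $X$ is a set of $\tO(n^{0.8})$ arcs, together with two vertices $\alpha(X)$ and $\beta(X)$. The blocks are disjoint, they cover all arcs outside $E_0$, and the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item For every arc $(x,y)$ of a block $X$, we have $\alpha(X)\Rightarrow y$ and $x\Rightarrow\beta(X)$.
\item For every chain $X_1,\dots,X_r$, the vertices $\alpha(X_1),\beta(X_1),\dots,\alpha(X_r),\beta(X_r)$ are distinct, and each is related by $\Rightarrow$ to the next.
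\end{enumerate}
\end{lemma}

\subsection{Construction}
Number the vertices in topological order. Let $C$ be a large constant, and set
\[
d=n^{0.45},\qquad \Delta=n^{0.55},\qquad h=\lceil n^{0.8}\rceil,\qquad \ell=\lceil C\log n\rceil .
\]
For a vertex $v$, define $\Up(v)$ by scanning backwards the at most $3\ell\Delta$ vertices just before $v$. A scanned vertex $x$ joins $\Up(v)$ if it has $K$ distinct out-neighbors, each of which is in $\Up(v)$ or is an in-neighbor of $v$. The \emph{witnesses} of $x$ are $K$ arcs to such out-neighbors $y$, together with an arc $(y,v)$ for each of these $y$ outside $\Up(v)$. Define $\Down(v)$ and its witnesses in the same way in the reverse of $D$.

\begin{description}
\item[Step 1: Paths.] At every vertex other than $s,t$, match the incoming arcs to the outgoing arcs uniformly and independently at random. This decomposes $D$ into at most $3n$ paths. Cut each path into \emph{segments} of $\ell$ arcs and a shorter remainder. A \emph{triple} $\tau=(x_0,\dots,x_{3\ell})$ consists of three consecutive segments. Its \emph{color} is the index of its first segment modulo $3$. Define
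\begin{align*}
A(\tau)&=\{v: x_0\in\Up(v)\text{ and }x_\ell,\dots,x_{2\ell}\in\Down(v)\},\\
B(\tau)&=\{v: x_\ell,\dots,x_{2\ell}\in\Up(v)\text{ and }x_{3\ell}\in\Down(v)\}.
\end{align*}

\item[Step 2: Labels.] Make each vertex a \emph{landmark} independently with probability $C\log n/d$. Compute $\Up(v)$ and $\Down(v)$ for every landmark $v$, and put all witnesses in $E_0$. If there are landmarks $\alpha\in A(\tau)$ and $\beta\in B(\tau)$, choose one such pair, and \emph{label} $\tau$ by $\alpha$, $\beta$ and its color.

\item[Step 3: Blocks.] Split the triples of each label into groups of exactly $h$, discarding fewer than $h$ of them. The middle segments of a group form a block, which inherits $\alpha$, $\beta$ and the color from the label. The paths containing these triples form the \emph{bundle} of the block. Put all arcs that lie in no block in $E_0$.

\item[Step 4: Chains.] Let $\theta=h^2/(6n)$, and sample each path independently with probability $C\log n/\theta$. Form a DAG $\Gamma$ on the blocks. It has an arc $(X,Y)$ if $X$ and $Y$ have the same color, $\alpha(X)<\alpha(Y)$, and their bundles share at least $(C/2)\log n$ sampled paths. The chains are the paths of a minimum cover of $\Gamma$ by vertex-disjoint paths. For consecutive blocks $X,Y$ of a chain, choose $K$ paths common to their bundles. Put in $E_0$ the part of each chosen path that lies between the triple of $X$ and the triple of $Y$.
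\end{description}
We restart if Step 4 cannot find $K$ common paths, or if the size or time bounds are exceeded.

\subsection{Correctness}

\begin{claim}\label{clm:up}
Let $v$ be a landmark. If $x\in\Up(v)$ then $x\Rightarrow v$, and if $x\in\Down(v)$ then $v\Rightarrow x$.
\end{claim}
\begin{proof}
Suppose that $S$ meets $\Up(v)$ and $v\notin S$. Let $x'$ be the last vertex of $S\cap\Up(v)$, and consider the $K$ out-neighbors $y$ given by its witnesses. If $y\notin S$, then the core arc $(x',y)$ leaves $S$. If $y\in S$, then $y\notin\Up(v)$ by the choice of $x'$, so the core arc $(y,v)$ leaves $S$. These $K$ arcs are distinct, so $S$ is not tame. The second statement follows by reversing the arcs and complementing $S$.
\end{proof}

Claim~\ref{clm:up} gives $\alpha(X)\Rightarrow x\Rightarrow\beta(X)$ for every vertex $x$ on a middle segment of $X$. This proves (C1) and $\alpha(X)\Rightarrow\beta(X)$.

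A labeled triple satisfies $x_0<\alpha<\beta<x_{3\ell}$, and distinct triples of one color on one path are arc-disjoint. This has two consequences. First, triples with the same label lie on different paths, so every bundle has exactly $h$ paths. Second, if $(X,Y)$ is an arc of $\Gamma$, then on every common path the triple of $X$ precedes the triple of $Y$. In particular $\beta(X)<\alpha(Y)$, so the vertices in (C2) are distinct.

Now let $X,Y$ be consecutive in a chain, and suppose that a tame set $S$ contains $\beta(X)$ but not $\alpha(Y)$. By Claim~\ref{clm:up}, $S$ contains the last vertex of every triple of $X$, and misses the first vertex of every triple of $Y$. Then each of the $K$ subpaths added in Step 4 leaves $S$, contradicting tameness. This proves (C2).

\subsection{Size and Running Time}
We show that an attempt succeeds with probability at least $1/2$.

Let $\deg(x)$ be the out-degree of $x$ in $D$. It equals the in-degree when $x\ne s,t$. An arc is \emph{poor} if it is longer than $\Delta$, or touches $s$, $t$ or a vertex of degree less than $d$. The total length of the arcs is at most $3n^2$, so there are $O(n^2/\Delta+nd)=O(n^{1.45})$ poor arcs. A triple is \emph{sound} if it has no poor arc, and $x_i\in\Up(x_j)$ and $x_j\in\Down(x_i)$ whenever $j\ge i+2$.

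\begin{claim}\label{clm:sound}
The expected number of unsound triples is $\tO(n^{1.45})$.
\end{claim}
\begin{proof}
Each arc lies in at most three triples, so it suffices to count triples with no poor arc. Suppose that $x_i\notin\Up(x_j)$ for some $j\ge i+2$, and take the largest such $i$ for this $j$. Then $x_{i+1}$ is in $\Up(x_j)$ or is an in-neighbor of $x_j$.

We count such subpaths $x_i,\dots,x_j$. There are $\tO(n\Delta)$ choices for $x_i$, $x_j$ and $j-i$. As $x_i\notin\Up(x_j)$, there are then fewer than $K$ choices for $x_{i+1}$. After the arc $(x_i,x_{i+1})$, the path continues as a random walk. Its step into $x_j$ is taken from a vertex of degree at least $d$, along an arc with no parallel copy, so it has probability at most $1/d$. The expected number of these subpaths is thus $\tO(n\Delta K/d)=\tO(n^{1.35})$. Each lies in at most three triples. The case $x_j\notin\Down(x_i)$ is symmetric.
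\end{proof}

\begin{claim}\label{clm:many}
With high probability, $|A(\tau)|\ge d/2$ and $|B(\tau)|\ge d/2$ for every sound triple $\tau$.
\end{claim}
\begin{proof}
A fixed path $x_0,\dots,x_{3\ell}$ with no poor arc appears in the decomposition with probability $\prod_{0<i<3\ell}1/\deg(x_i)$. We sum this over all such paths that are sound and have $|A(\tau)|<d/2$.

There are at most $n^4$ choices for $x_0,x_1,x_{\ell-1},x_\ell$. Summed over all choices of $x_{\ell+1},\dots,x_{3\ell}$, the factors with $i\ge\ell$ contribute at most $1$. These choices determine $A(\tau)$. Soundness gives $x_2,\dots,x_{\ell-2}\in A(\tau)$, which leaves at most $(d/2)^{\ell-3}$ choices for these vertices. The factors with $i<\ell$ contribute at most $d^{-(\ell-1)}$. The sum is therefore at most $n^42^{3-\ell}$. The argument for $B(\tau)$ is symmetric.
\end{proof}

\paragraph{The core.} By Claim~\ref{clm:many}, with high probability every sound triple gets a label. With high probability there are also $\tO(n/d)$ landmarks, of which $\tO(\Delta/d)$ lie among any $6\ell\Delta$ consecutive vertices. So Step 2 adds $\tO(n\Delta K/d)=\tO(n^{1.35})$ arcs, and there are $\tO(n\Delta/d^2)=\tO(n^{0.65})$ labels.

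Step 3 adds $\tO(n)$ arcs near the ends of the paths. It also adds the middle segments of the $\tO(n^{0.65}h)$ discarded triples and of the unlabeled triples. By Claim~\ref{clm:sound} and Markov's inequality, this is $\tO(n^{1.45})$ arcs with probability at least $3/4$. Step 4 adds at most $Kn$ arcs per chain, since the subpaths for consecutive blocks $X,Y$ lie between $\beta(X)$ and $\alpha(Y)$. We next show that there are $O(n^{0.2})$ chains, which gives $|E_0|=\tO(n^{1.45})$.

\paragraph{The chains.} Take any $r=\lceil6n/h\rceil$ blocks of one color, and let $m_P$ be the number of their bundles that contain the path $P$. By convexity,
\[
\sum_P\binom{m_P}{2}\ \ge\ \frac{rh}{2}\Big(\frac{rh}{3n}-1\Big)\ \ge\ \frac{r^2}{2}\,\theta .
\]
So two of these bundles share at least $\theta$ paths. By Chernoff bounds, with high probability any two blocks of one color sharing at least $\theta$ paths are adjacent in $\Gamma$, and any two adjacent blocks share at least $\theta/4\ge K$ paths. Then $\Gamma$ has independence number less than $3r$. By the Gallai--Milgram theorem \cite{GM60}, it can be covered by fewer than $3r=O(n^{0.2})$ vertex-disjoint paths.

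\paragraph{Running time.} In Step 2, each vertex is scanned for $\tO(\Delta/d)$ landmarks, and each triple is tested against that many landmarks. This takes $\tO(n^{1.6})$ time. There are $O(n^{0.7})$ blocks, and with high probability each bundle has $\tO(n^{0.2})$ sampled paths, so $\Gamma$ is also built in $\tO(n^{1.6})$ time. A minimum path cover of a DAG is a bipartite matching problem, which takes $n^{1.4+o(1)}$ time by (T1). The remaining work takes $\tO(n^{1.5})$ time. This proves Lemma~\ref{lem:chains}.

\section{The Rerouting Lemma}\label{sec:reroute}

Let $k=\lceil n^{1/4}\rceil$ and $K=40k$. Let $N$ be the residual network of the flow $f$ in the graph $G'$ of Lemma~\ref{lem:sparse}. Its arcs of capacity $2$ form a DAG $D$, to which we apply Lemma~\ref{lem:chains}.

Fix a chain, and let $v_1,\dots,v_{2r}$ be its vertices in the order of (C2). For each \emph{gap} $1\le i<2r$, define
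\[
\cL_i=\{S: v_1,\dots,v_i\notin S\text{ and }v_{i+1},\dots,v_{2r}\in S\},
\qquad
\mu(i)=\min_{S\in\cL_i}\out_N(S).
\]
The $j$-th block of the chain \emph{sits at} gap $2j-1$. Properties (C1) and (C2) give the following.

\begin{observation}\label{obs:local}
A tame set $S$ contains a suffix of $v_1,\dots,v_{2r}$ and no other vertex of this sequence. If an arc of the block at gap $i$ leaves a tame set $S$, then $S\in\cL_i$.
\end{observation}

\subsection{Certificates}
Consider a flow in $N$ whose supply vanishes outside the chain vertices. Let $\net(i)$ be its total supply on $v_{i+1},\dots,v_{2r}$. This is the net flow out of every $S\in\cL_i$, so $\net(i)\le\mu(i)$. The flow is a \emph{certificate} for the chain if $\net(i)\ge\min(\mu(i),K)$ for all $i$.

\begin{lemma}\label{lem:cert}
A certificate that uses at most $Kn$ arcs can be computed in $n^{1.5+o(1)}$ time.
\end{lemma}
\begin{proof}
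To see that certificates exist, take a flow that maximizes $\sum_i\net(i)$. If $\net(i)<\mu(i)$, then its residual network has a path from some $v_p$ with $p>i$ to some $v_q$ with $q\le i$. Augmenting along this path increases $\net(i)$ and decreases no other value, a contradiction.

We compute a certificate whose total flow over all arcs is minimum. Give each arc of $N$ cost $1$, and let $M$ exceed the total capacity of $N$. For each $i$, add two arcs from $v_i$ to $v_{i+1}$: one with capacity $K$ and cost $-M$, and one with capacity $M$ and cost $0$. In a circulation these two arcs together carry $\net(i)$. So a minimum-cost circulation maximizes $\sum_i\min(\net(i),K)$, which makes it a certificate, and subject to this it minimizes the total flow.

This certificate is acyclic. Decompose it into paths from vertices of positive supply to vertices of negative supply. Each path goes from a larger index to a smaller one, since any other path could be removed. Thus $\net(i)$ is the number of paths that span gap $i$.

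Suppose that more than $K$ paths contain a vertex $x$. Split them at $x$. Let their start indices be $p_1\ge p_2\ge\cdots$ and their end indices be $q_1\le q_2\le\cdots$. For each $j\le K$ with $p_j>q_j$, join the first part starting at $v_{p_j}$ to the second part ending at $v_{q_j}$, and discard all other parts. A gap spanned by $a$ of the old paths is spanned by at least $\min(a,K)$ of the new ones, so we still have a certificate. We discarded a first part and a second part. They are not both empty, since $x$ is not both a start and an end. This contradicts minimality. Hence every vertex lies on at most $K$ paths.
\end{proof}

\subsection{Rerouting}
For a subnetwork $Y$ of $N$ and an integer vector $a$, define
\[
\Phi_Y(a,i)=\min_{S\in\cL_i}\big(\out_Y(S)-a(S)\big).
\]

\begin{claim}\label{clm:mono}
If $a\le a'$ coordinatewise, then $\Phi_Y(a,i)-\Phi_Y(a',i)$ lies in $[0,\|a'-a\|]$ and is non-increasing in $i$.
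\end{claim}
\begin{proof}
The range is clear. Let $i<j$, let $S$ attain $\Phi_Y(a,i)$, and let $S'$ attain $\Phi_Y(a',j)$. Then $S\cup S'\in\cL_i$ and $S\cap S'\in\cL_j$. Also $a'(S\cup S')+a(S\cap S')\ge a'(S')+a(S)$. By submodularity,
$\Phi_Y(a',i)+\Phi_Y(a,j)\le\Phi_Y(a,i)+\Phi_Y(a',j)$.
\end{proof}

Fix a certificate for every chain. Let $N'$ be obtained from $N$ by deleting the arcs of at most $k$ edges. Let $H$ be a subnetwork of $N'$ that contains all surviving arcs of $E_0$ and of the certificates. For a set $U$ of blocks, let $H+U$ consist of $H$ and the surviving arcs of these blocks. All arcs keep their capacities from $N$.

\begin{lemma}[Rerouting]\label{lem:reroute}
If $b$ is feasible in $N'$ and $\|b\|\le8k$, then $b$ is feasible in $H+U$ for some set $U$ that has at most $24k+2$ blocks from each chain.
\end{lemma}
\begin{proof}
Let $U$ be an inclusion-minimal set of blocks for which $b$ is feasible in $Y=H+U$. Fix a chain with certificate $g$, and let $I$ be the set of its gaps at which blocks of $U$ sit. For $i\in I$, let $Y_i=H+(U\setminus\{X\})$, where $X$ is the block at gap $i$. At most $k$ core arcs were deleted, so every set $S$ with $\out_H(S)\le34k$ is tame.

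\emph{Step 1: Each gap of $I$ has a violated cut.}
Let $i\in I$. By minimality, there is a set $S_i$ with $\out_{Y_i}(S_i)<b(S_i)\le8k$. This set is tame. Since $\out_Y(S_i)\ge b(S_i)$, an arc of the block at gap $i$ leaves it. By Observation~\ref{obs:local}, $S_i\in\cL_i$. Hence
\begin{equation}\label{eq:violated}
\Phi_{Y_i}(b,i)<0\le\Phi_Y(b,i).
\end{equation}
The arcs of $g$ leaving $S_i$ are in $Y_i$ or were deleted, so $\net(i)\le8k+2k<K$. As $g$ is a certificate, $\net(i)=\mu(i)\le10k$.

\emph{Step 2: A reference vector for which no block matters.}
Remove the flow of $g$ from the deleted arcs. This gives a flow $g'$ in $H$. Its supply is that of $g$ plus a vector $b_0$ with $\|b_0\|\le4k$. We claim that
\begin{equation}\label{eq:reference}
\Phi_Z(b_0,i)=\mu(i)\qquad\text{for all $i\in I$ and all $H\subseteq Z\subseteq N'$.}
\end{equation}
Indeed, $g'$ is a flow in $Z$, so $\out_Z(S)\ge\mu(i)+b_0(S)$ for all $S\in\cL_i$. Now let $S$ attain $\mu(i)$. Since $\net(i)=\mu(i)$, the flow $g$ saturates all arcs of $N$ leaving $S$ and vanishes on those entering it. The same holds for $g'$ in $Z$, which gives equality.

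\emph{Step 3: A block matters only at its own gap.}
Let $a^*$ be the coordinatewise maximum of $b_0$ and $b$. We claim that
\begin{equation}\label{eq:elsewhere}
\Phi_{Y_i}(a,j)=\Phi_Y(a,j)\qquad\text{for distinct $i,j\in I$ and $a\in\{b_0,b,a^*\}$.}
\end{equation}
Let $S$ attain the left side. By \eqref{eq:reference}, $\out_{Y_i}(S)\le\mu(j)+\|a-b_0\|+\|a\|\le34k$, so $S$ is tame. As $S\notin\cL_i$, no arc of the block at gap $i$ leaves $S$. So $\out_Y(S)=\out_{Y_i}(S)$. Together with $Y_i\subseteq Y$, this proves \eqref{eq:elsewhere}.

\emph{Step 4: Counting.}
Define
\[
\delta_Z(i)=\Phi_Z(b_0,i)-\Phi_Z(a^*,i),\qquad
\delta'_Z(i)=\Phi_Z(b,i)-\Phi_Z(a^*,i).
\]
Both functions are non-increasing by Claim~\ref{clm:mono}. Let $i^-<i<i^+$ be elements of $I$, and suppose that $\delta_Y(i^-)=\delta_Y(i^+)$ and $\delta'_Y(i^-)=\delta'_Y(i^+)$. By \eqref{eq:elsewhere}, $\delta_{Y_i}$ agrees with $\delta_Y$ at $i^-$ and at $i^+$. By monotonicity, both are constant between these gaps, so they agree at $i$. The same holds for $\delta'$. Using \eqref{eq:reference},
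\[
\Phi_{Y_i}(b,i)=\mu(i)-\delta_{Y_i}(i)+\delta'_{Y_i}(i)=\mu(i)-\delta_Y(i)+\delta'_Y(i)=\Phi_Y(b,i),
\]
which contradicts \eqref{eq:violated}. Hence the integer function $\delta_Y+\delta'_Y$ drops across any three elements of $I$. Its values lie between $0$ and $\|a^*-b_0\|+\|a^*-b\|=\|b-b_0\|\le12k$. Therefore $|I|\le24k+2$.
\end{proof}

\section{The Fixed-Pair Structure}\label{sec:pair}

Our goal in this section is the following lemma.

\begin{lemma}\label{lem:phase}
A two-terminal instance with $O(n^{1.55})$ edges can be preprocessed, in $n^{1.7+o(1)}$ time with high probability, so that each of the next $k=\lceil n^{1/4}\rceil$ updates is handled deterministically in $\tO(n^{1.45})$ time. This includes the output of an $s,t$-mincut and its edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
By Lemmas~\ref{lem:phase} and~\ref{lem:rebuild}, an instance with $O(n^{1.55})$ edges can be maintained indefinitely in $n^{1.45+o(1)}$ time per update. In $n^{2+o(1)}$ time, Lemma~\ref{lem:sparse} reduces any instance to one of this size that remains valid for $n^{0.55}$ updates. Apply Lemma~\ref{lem:rebuild} again.
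\end{proof}

Randomness is used only in Lemma~\ref{lem:chains}, with fresh random bits on a fixed input. So an adaptive adversary gains nothing.

\subsection{Construction}
Compute $f$, $G'$, $N$, the chains and their certificates as in Section~\ref{sec:reroute}. The $O(n^{0.2})$ certificates dominate the time, which is $n^{1.7+o(1)}$. By Lemma~\ref{lem:sparse}, we may work in $G'$ from now on. We call its initial edges \emph{original}. A reinserted edge counts as a new edge.

We maintain a maximum flow $p$, initially equal to $f$. An edge is \emph{visible} if it is new, is unused by $f$, belongs to $E_0$ or to a certificate, or has been on an augmenting path. All other edges are \emph{hidden}. A hidden edge has $p=f$, so its only residual arc is its arc in $D$, and this arc lies in a block. We keep adjacency lists of the visible edges. Their number is
\[
|E_0|+O(n^{0.2}Kn)+O(kn)=\tO(n^{1.45}).
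\]

\subsection{Update Algorithm}
The following procedure finds the set $R$ of vertices reachable from a vertex $x$ in the residual network of $p$, along with a search tree. It starts with $R=\{x\}$ and all blocks closed, and works in rounds.
\begin{description}
\item[Step 1:] Extend $R$ as far as possible along residual arcs of visible edges and of open blocks.
\item[Step 2:] Open every closed block $X$ with $\alpha(X)\notin R$ and $\beta(X)\in R$. If there is none, stop. Otherwise, start another round.
\end{description}

An update takes at most four searches. After an insertion, we augment along a residual path from $s$ to $t$, if there is one. Deleting an edge with no flow needs no repair.

Suppose that a deleted edge carried flow from $u$ to $v$. If there is a residual path from $u$ to $v$, we augment along it. Otherwise no flow of the old value exists, since its difference from $p$ would contain such a path. In this case, in any decomposition of the old flow, the edge lay on an $s$--$t$ path rather than on a cycle. So there is a residual path from $u$ to $s$, and we augment along one. The difference between a new maximum flow and the current flow then contains a residual path from $t$ to $v$. Augmenting along such a path gives a maximum flow.

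Finally, a search from $s$ returns an $s,t$-mincut $R$. Its visible edges are found by scanning. To find its hidden edges, split the stored paths of $D$ at their visible and deleted arcs into $\tO(n^{1.45})$ runs of hidden arcs. No hidden arc leaves $R$, so each run crosses the cut at most once, and binary search finds the crossing.

\subsection{Correctness}
Consider one search. Let $N'$ be the part of $N$ on the surviving original edges, and let $H$ be its visible part. These satisfy the assumptions of Lemma~\ref{lem:reroute}.

Let $b$ be the supply of $p-f$ on the surviving original edges. The maximum flow value has changed by at most $k$, which contributes at most $2k$ to $\|b\|$. The inserted and deleted edges contribute at most $2k$, and an unfinished repair contributes at most $2$. So $\|b\|\le4k+2$.

\begin{lemma}\label{lem:search}
After every Step 1, the set $R$ is tame. When the search stops, $R$ is the set of all vertices reachable from $x$.
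\end{lemma}
\begin{proof}
After Step 1, every visible edge crossing $R$ carries flow out of $R$. Also $p-f$ vanishes on hidden edges. Therefore $\out_H(R)=b(R)\le4k+2$, so $R$ is tame. Any residual arc leaving $R$ belongs to a closed block $X$. By (C1), $\alpha(X)\notin R$ and $\beta(X)\in R$. So Step 2 opens $X$, and the search does not stop.
\end{proof}

\begin{lemma}\label{lem:rounds}
A search has $O(kn^{0.2})$ rounds.
\end{lemma}
\begin{proof}
Let $y$ be any vertex reachable from $x$, and let $p'$ be obtained from $p$ by augmenting along a residual path from $x$ to $y$. On the surviving original edges, the supply of $p'-f$ is feasible in $N'$ and has norm at most $4k+4\le8k$. By Lemma~\ref{lem:reroute}, it is feasible in $H+U$ for a set $U$ of $O(kn^{0.2})$ blocks. Reroute it in this way, keeping the flow on new edges unchanged, and call the resulting flow $p''$.

The flows $p''$ and $p'$ have the same supply, and $p''=f=p$ on hidden edges outside the blocks of $U$. So $p''-p$ contains a path from $x$ to $y$ in the residual network of $p$ that uses only visible edges and blocks of $U$. In each round that fails to reach $y$, this path leaves $R$ through a closed block of $U$. That block is then opened, as in Lemma~\ref{lem:search}. Hence $y$ is reached within $|U|+1$ rounds. Once all reachable vertices are in $R$, at most one more round occurs.
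\end{proof}

By Observation~\ref{obs:local}, a round opens at most one block per chain, and this block can be found by binary search. So a round opens $\tO(n^{0.2}\cdot n^{0.8})=\tO(n)$ arcs. We add these arcs to temporary adjacency lists and resume the search, so each visible or opened edge is examined $O(1)$ times. By Lemma~\ref{lem:rounds}, a search takes $\tO(n^{1.45}+kn^{0.2}\cdot n)=\tO(n^{1.45})$ time. This proves Lemma~\ref{lem:phase}.

\section{From a Fixed Pair to All Pairs}\label{sec:all}

We now prove Theorem~\ref{thm:reduction}. Let $w=n^{1-2\gamma/5}$. By Lemma~\ref{lem:rebuild}, it suffices to handle a phase of $\lfloor w/100\rfloor$ updates. The word \emph{old} refers to the graph at the start of the phase. All other degrees and cut values refer to the current graph.

\subsection{Construction}
Apply (T3) to the old graph twice: with $\phi=100$, which gives the \emph{coarse} clusters, and with $\phi=\sqrt w$, which gives the \emph{fine} clusters.

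A vertex is \emph{special} if more than $w/100$ of its old edges leave its coarse cluster, and \emph{ordinary} otherwise. There are $n^{1+o(1)}/w$ special vertices. For a coarse cluster $X$ and a power of two $z>w/4$, let $T(X,z)$ be the set of ordinary vertices of $X$ whose old degree is at least $z$. If this set is non-empty, then $|X|\ge z-w/100\ge z/2$, because the graph is simple. Summing over $z$, there are $O(n/w)$ non-empty sets $T(X,z)$.

The \emph{terminal sets} are these non-empty sets and the singletons of special vertices. Consider every pair of disjoint terminal sets that are separated by an old cut of value at most $2n$. Contract one set into $s$ and the other into $t$. The result is a two-terminal instance throughout the phase, and we build a fixed-pair structure for it. The number of structures is
\[
J\le(n/w)^2n^{o(1)}=n^{4\gamma/5+o(1)},
\]
and the preprocessing takes $n^{2+4\gamma/5+o(1)}$ time. We also maintain the degrees, the adjacency lists, and a list of the edges between different fine clusters.

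\subsection{Update Algorithm}
\begin{description}
\item[Step 1:] Pass the update to the $J$ structures and collect their mincuts. Let $Z$ be the set of edges that cross one of these cuts or join different fine clusters.

\item[Step 2:] Partition $V$ into \emph{classes} by taking the common refinement of the fine clusters and the $J$ cuts. Call a vertex $x$ \emph{loose} if $\deg(x)\le2\deg_Z(x)+6\sqrt w$, where $\deg_Z(x)$ counts its edges in $Z$. Move every loose vertex to a class of its own.

\item[Step 3:] Build a weighted graph $G^*$ by the star transform of \cite{KK26}. Keep $V$ and all edges between different classes. For every class $Q$ add a new \emph{center}, and join it to each $x\in Q$ by an edge whose weight is the number of neighbors of $x$ in $Q$.

\item[Step 4:] Compute a Gomory-Hu tree of $G^*$ by (T2). While the tree contains a center, merge that center into a neighbor by contracting a heaviest edge incident to it. Output the resulting tree on $V$.
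\end{description}

We have $|Z|\le n^{1+o(1)}\sqrt w+3nJ$. An edge between different classes is in $Z$ or touches a loose vertex, and the loose vertices have total degree at most $4|Z|+6n\sqrt w$. So we can list all these edges, and then obtain the star weights by subtracting from the degrees. The update time is
\[
J\,n^{1.5-\gamma+o(1)}+n^{1+o(1)}\big(\sqrt w+J\big)=n^{1.5-\gamma/5+o(1)}.
\]
Rebuilding adds $n^{1+6\gamma/5+o(1)}$ time per update, which is within this bound since $\gamma\le1/3$.

\subsection{Correctness}
Given a cut, the \emph{home side} of a cluster is a side that contains at least half of its vertices, with ties broken arbitrarily. By (T3), the number of vertices that are not on the home side of their cluster is at most the old value of the cut divided by $\phi$.

\begin{claim}\label{clm:home}
If $c(S)>w$, then every ordinary vertex has at most $c(S)/20$ neighbors outside the home side of its coarse cluster.
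\end{claim}
\begin{proof}
The old value of $S$ is at most $1.01\,c(S)$. So at most $0.0101\,c(S)$ vertices of the cluster are off its home side. The vertex also has at most $2w/100$ neighbors outside the cluster, counting inserted edges.
\end{proof}

Call a set $S$ \emph{small} if it differs in at most one vertex from a set $S_0$ with $c(S_0)\le w$. Here $S_0$ may be empty or all of $V$.

\begin{lemma}\label{lem:dichotomy}
Every pair $u\ne v$ has a mincut that is small or is one of the $J$ maintained cuts.
\end{lemma}
\begin{proof}
Let $S$ be a $u,v$-mincut with $u\in S$, and suppose that it is not small. Its value $\lambda$ satisfies $w<\lambda\le\min(\deg(u),\deg(v))$. Home sides in this proof refer to coarse clusters.

We first show that if $u$ is ordinary, then it lies on its home side. Suppose not. Let $S'=S\setminus\{u\}$, and let $a$ be the number of neighbors of $u$ in $S'$. By Claim~\ref{clm:home}, $a\le\lambda/20$. Also
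\[
c(S')+\deg(u)-2a=c(S)\le\deg(u),
\]
so $c(S')\le2a$. Since $\deg(u)-a\ge a$, the vertex $u$ has at least $c(S')/2$ neighbors on each side of $S'$. But $c(S')>w$, as $S$ is not small. This contradicts Claim~\ref{clm:home} for $S'$. The same argument applies to $v$.

Let $z$ be the power of two with $\lambda/4<z\le\lambda/2$. A vertex $x\in T(X,z)$ has degree at least $z-w/100>\lambda/10$. By Claim~\ref{clm:home}, more than half of its neighbors are on its home side. If $x\notin\{u,v\}$, then $x$ is on that side too, since otherwise moving it would give a smaller $u,v$-cut. Together with the previous paragraph, this shows that $S$ splits no set $T(X,z)$.

If $u$ is special, let $T_u=\{u\}$. Otherwise let $T_u=T(X,z)$, where $X$ is the coarse cluster of $u$. This set contains $u$, because the old degree of $u$ is at least $0.99\lambda\ge z$. Define $T_v$ likewise. Then $T_u\subseteq S$ and $T_v\cap S=\emptyset$, and the old value of $S$ is at most $2n$. So we maintain a mincut between $T_u$ and $T_v$. It separates $u$ from $v$ and has value at most $\lambda$.
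\end{proof}

\begin{lemma}\label{lem:one}
Every pair $u\ne v$ has a mincut $S$ such that $\min(|Q\cap S|,|Q\setminus S|)\le1$ for every class $Q$.
\end{lemma}
\begin{proof}
A maintained cut splits no class. So by Lemma~\ref{lem:dichotomy}, we may take $S$ to be small. Give each fine cluster its home side with respect to $S_0$. The old value of $S_0$ is at most $2w$. Hence $S$ places at most $2\sqrt w+1\le3\sqrt w$ vertices off their home side.

A vertex $x$ that is not loose therefore has at most $\deg_Z(x)+3\sqrt w<\deg(x)/2$ neighbors outside the home side of its fine cluster. If $x\notin\{u,v\}$, then $x$ is on that side, by the minimality of $S$. So in every class, all vertices other than $u$ and $v$ lie on one side. Since $u$ and $v$ are on opposite sides, at most one vertex of the class lies on the other side.
\end{proof}

For $S\subseteq V$, let $c^*(S)$ be the least value of a cut of $G^*$ whose intersection with $V$ is $S$. A class $Q$ contributes to $c^*(S)$ the smaller of the total star weights of $Q\cap S$ and $Q\setminus S$. This is at least the number of edges of $G$ between these two sets, with equality if one of them has at most one vertex. So $c^*(S)\ge c(S)$ always, and equality holds for the cuts of Lemma~\ref{lem:one}. Consequently, for $u,v\in V$, the $u,v$-mincut value of $G^*$ is $\lambda(u,v)$, and every $u,v$-mincut of $G^*$ restricts to a $u,v$-mincut of $G$.

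It remains to check the contractions of Step 4. A contraction does not change how the other tree edges split $V$. If a tree path between vertices of $V$ uses the contracted edge, then it uses a second edge at the same center, and that edge is no heavier. So the minimum weight on the path is unchanged. The output is therefore a Gomory-Hu tree of $G$. This proves Theorem~\ref{thm:reduction}, and with it Theorem~\ref{thm:main}.

\appendix
\section{Lower Bound}\label{sec:lower}

For completeness, we show that the $n^{1.5}$ bottleneck cannot be broken for space. The proof places the dual-edge lower bound of \cite{BBP23,Bha25} inside a layered graph of the kind used in \cite{KL98}.

\begin{theorem}
Any data structure for simple $n$-vertex graphs that always reports the $s,t$-mincut value after two edge insertions takes $\Omega(n^{1.5})$ bits in the worst case.
\end{theorem}
\begin{proof}
Let $M_1,\dots,M_r$ be binary $r\times r$ matrices. Take vertices $(i,a,\sigma)$ for $0\le i\le r$, $1\le a\le r$ and $\sigma\in\{0,1\}$. For all $i\ge1$ and all $a,b,\sigma$, join $(i-1,a,\sigma)$ to $(i,b,\sigma\oplus M_i[a,b])$. Join $s$ to each vertex of layer $0$, and each vertex of layer $r$ to $t$, by $r$ new paths of length two. The graph is simple and has $\Theta(r^2)$ vertices.

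Orienting all edges from $s$ towards $t$ gives a flow of value $2r^2=\deg(s)$. So the sides of mincuts containing $s$ are exactly the sets that contain $s$, miss $t$, and are closed under predecessors.

Let $x=(i-1,a,0)$ and $y=(i,b,0)$, and insert the edges $\{s,y\}$ and $\{x,t\}$. The value stays $2r^2$ iff some such set contains $y$ but not $x$. This happens iff $x$ and $y$ are non-adjacent, that is, iff $M_i[a,b]=1$. The data structure thus determines all $r^3$ matrix entries.
\end{proof}

\end{document}
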